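# A SHORT PROOF OF THE SHRINKING LEMMA FOR INDEXED LANGUAGES

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Gilman's shrinking lemma is proved by adding finitely many redundant productions to an indexed grammar and considering a smallest derivation tree.

## Section 1. Introduction.

The indexed languages of Aho [A] satisfy pumping lemmas due to Hayashi [H] and Smith [S], which make new words from a given one by insertion. Gilman's shrinking lemma [G] makes them by deletion. It is a convenient test for showing that a language is not indexed; see [G] and [CEF] for examples. We give a simpler proof of it.

The only earlier proof we know is the one in [G]. It begins with Aho's normal form theorem, which removes $\epsilon$-productions. It then attaches to every vertex of a derivation tree a subtree, cut off where the top index is consumed. Comparing these subtrees at different vertices, it locates one whose frontier is long enough to be shrunk but still of bounded length.

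Our proof needs neither the normal form nor these subtrees, and it does not look for a long frontier. We make every short index-free derivation into a production and take a derivation tree with the fewest steps. The tree contains a group of at least two steps, at most three levels deep, which can be exchanged for a single new production at the cost of deleting some factors. The resulting tree is smaller, so it must yield a different word. This one observation shows both that the deletion is proper and that there are enough nonempty factors.

Two ideas are taken from [G]: applying Higman's theorem to index-free sentential forms with marked letters (our Lemma 1 is a variant of [G, Lemma 1]), and reading the factorization from such a form. Smallest derivation trees are familiar from the context-free pumping lemma, and adding redundant rules is in the spirit of saturation for pushdown systems [BEM]. Higman's theorem is the only result we use without proof.

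## Section 2. The Shrinking Lemma.

Throughout, $\Sigma$ is a finite alphabet and $|w|$ denotes the length of a word $w$. A *subproduct* of a factorization $w_1\cdots w_r$ is obtained by omitting some of the factors and keeping the rest in order. It is *proper* if at least one factor is omitted.

**Theorem A.** [G, Theorem A] *For every indexed language $L\subseteq\Sigma^*$ and every integer $m\ge1$ there is a $k>0$ with the following property. Any $w\in L$ of length at least $k$ has a factorization $w=w_1\cdots w_r$ such that*

(1) $m<r\le k$;

(2) *no $w_i$ is empty;*

(3) *whichever $m$ factors are chosen, some proper subproduct retains all of them and belongs to $L$.*

Two consequences from [G] illustrate the statement. Both come from the case $m=1$.

**Corollary 1.** [G, Corollary 1] *If $L$ is indexed, there is a $k$ such that every $w\in L$ with $|w|\ge k$ has a proper subsequence in $L$ of length at least $|w|/k$.*

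*Proof.* Retain a longest factor. □

**Corollary 2.** [H, Theorem 5.3], [G, Corollary 4] *No indexed grammar generates $\{(ab^j)^j\mid j\ge1\}$.*

*Proof.* Otherwise factor $w=(ab^j)^j$ with $j>k$. Some factor has two $a$'s and therefore contains $ab^ja$. The only word of the language containing $ab^ja$ is $w$, so (3) fails for that factor. □

## Section 3. Proof.

Higman's theorem [Hi] says that a set of words over a finite alphabet is finite if none of its members is a subsequence of another.

**Lemma 1.** *Let $Y$ be a language over a finite alphabet, and let $m\ge1$. There is an $n$ such that, whenever at most $m$ positions of a word of $Y$ are marked, the word has a subsequence which retains the marked positions, lies in $Y$, and has length at most $n$.*

*Proof.* For $0\le j\le m$ let $Y_j$ consist of the words of $Y$ with exactly $j$ letters underlined. Regard underlined letters as new symbols. By Higman's theorem $Y_j$ has only finitely many words which are minimal in the subsequence order. Let $n$ bound the lengths of these words for all $j\le m$.

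Given a word of $Y$ with $j$ marked positions, underline them. The result has a minimal word of $Y_j$ as a subsequence. Both words have $j$ underlined letters, so every marked position is retained. □

As in [G], we use the definition of indexed grammar in [HU, Chapter 14]. Let $G$ generate $L$ from the start symbol $S$, with nonterminals $N$ and indices $F$. Each nonterminal in a sentential form carries an index string $\omega\in F^*$. For $\alpha\in(N\cup\Sigma)^*$, write $\alpha\cdot\omega$ for the result of attaching $\omega$ to every nonterminal of $\alpha$. There are finitely many productions, of three kinds:

- a *plain* production $A\to\alpha$ rewrites $A\omega$ to $\alpha\cdot\omega$;
- a *push* $A\to Bf$ rewrites $A\omega$ to $Bf\omega$;
- a *pop* $Af\to\alpha$ rewrites $Af\omega$ to $\alpha\cdot\omega$.

Here $A,B\in N$, $f\in F$, and $\alpha\in(N\cup\Sigma)^*$ may be empty. Write $\Rightarrow$ for one rewriting and $\Rightarrow^*$ for any number of them, and put

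$$Y_A=\{\beta\in(N\cup\Sigma)^*\mid A\Rightarrow^*\beta\}.$$

Choose $n\ge1$ large enough to serve in Lemma 1 for each of the finitely many languages $Y_A$, and to bound $|\alpha|$ in all plain and pop productions. Now *add to $G$ every plain production $A\to\alpha$ with $\alpha\in Y_A$ and $|\alpha|\le n$.* There are finitely many of these. Appending $\omega$ to all index strings in a derivation $A\Rightarrow^*\alpha$ gives a derivation $A\omega\Rightarrow^*\alpha\cdot\omega$. Hence each new production can be simulated by old ones, and $L$ and the $Y_A$ are unchanged. From now on $G$ denotes the enlarged grammar.

A *step* of a derivation tree is a vertex with a label in $NF^*$. It is called plain, a push, or a pop according to the production applied there.

**Lemma 2.** *Suppose a derivation tree $\Gamma$ for a word of $L$ has more than one step. Then $\Gamma$ contains a connected set of at least two steps which together rewrite the label $A\omega$ of the top step to $\beta\cdot\omega$, where $\beta\in Y_A$ and $|\beta|\le n^2$.*

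*Proof.* If a plain step has a plain child, take these two steps. Their productions are of the form $A\to\alpha'B\alpha''$ and $B\to\gamma$, and $\beta=\alpha'\gamma\alpha''$ has length at most $2n-1\le n^2$.

Suppose no plain step has a plain child. Then $\Gamma$ contains a push, for otherwise all index strings would be empty and all steps plain. Choose a push with no push below it, and let it rewrite $A\omega$ to $Bf\omega$. If its child is a pop $Bf\to\beta$, take these two steps; we have $A\Rightarrow Bf\Rightarrow\beta$ and $|\beta|\le n$.

Otherwise the child is plain, say $B\to\gamma$. The steps among its children are neither plain nor pushes, so they all pop $f$. Take the push, its child, and these pops. With $\omega$ omitted they form a derivation

$$A\Rightarrow Bf\Rightarrow\gamma\cdot f\Rightarrow^*\beta,$$

in which $\beta$ arises from $\gamma$ by replacing each nonterminal with a word over $N\cup\Sigma$ of length at most $n$. Thus $\beta\in Y_A$ and $|\beta|\le n^2$. □

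To prove Theorem A, set $k=n^2+2$. Given $w\in L$ with $|w|\ge k$, let $\Gamma$ be a derivation tree for $w$ with as few steps as possible. Since $|w|>n$, it has more than one step. Apply Lemma 2 and write $\beta=z_1\cdots z_t$ with $z_i\in N\cup\Sigma$. If $u_i$ is the word which $\Gamma$ derives from the vertex corresponding to $z_i\cdot\omega$, then

$$w=x\,u_1\cdots u_t\,y$$

for some $x,y\in\Sigma^*$. Let $w_1,\dots,w_r$ be the nonempty terms of this product, in order. Then (2) holds, and $r\le t+2\le k$.

Choose at most $m$ of these factors, and mark $z_i$ whenever $u_i$ is chosen. By Lemma 1, $\beta$ has a subsequence $\alpha=z_{i_1}\cdots z_{i_s}\in Y_A$ which retains the marked positions and has length at most $n$. Consequently $A\to\alpha$ is a production of $G$. Replace the steps supplied by Lemma 2 with one application of this production, keeping the subtrees at $z_{i_1}\cdot\omega,\dots,z_{i_s}\cdot\omega$ and discarding those at the other $z_i\cdot\omega$. The result is a derivation tree for

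$$v=x\,u_{i_1}\cdots u_{i_s}\,y,$$

and it has fewer steps than $\Gamma$. Therefore $v\in L$, and $v\ne w$ by the choice of $\Gamma$. So $v$ omits a nonempty factor and retains all the chosen ones, which proves (3).

Finally, if $r\le m$ we could have chosen all $r$ factors, and none could have been omitted. Hence $r>m$, and (1) holds. □

## References

[A] A. V. Aho, *Indexed grammars—an extension of context-free grammars*, J. Assoc. Comput. Mach. **15** (1968), 647–671.

[BEM] A. Bouajjani, J. Esparza and O. Maler, *Reachability analysis of pushdown automata: application to model-checking*, CONCUR '97, Lecture Notes in Comput. Sci. **1243**, Springer, 1997, 135–150.

[CEF] L. Ciobanu, M. Elder and M. Ferov, *Applications of L systems to group theory*, arXiv:1705.02809.

[G] R. H. Gilman, *A shrinking lemma for indexed languages*, Theoret. Comput. Sci. **163** (1996), 277–281; arXiv:math/9509205.

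[H] T. Hayashi, *On derivation trees of indexed grammars: an extension of the uvwxy-theorem*, Publ. Res. Inst. Math. Sci. **9** (1973), 61–92.

[Hi] G. Higman, *Ordering by divisibility in abstract algebras*, Proc. London Math. Soc. (3) **2** (1952), 326–336.

[HU] J. E. Hopcroft and J. D. Ullman, *Introduction to Automata Theory, Languages, and Computation*, Addison-Wesley, 1979.

[S] T. Smith, *On infinite words determined by indexed languages*, MFCS 2014; full version, arXiv:1406.3373.
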